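# Lifetime of the universal regime of FKPP fronts in quenched random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional FKPP fronts whose growth rate is drawn independently on cells of length $\ell$, with mean $1$ and variance $\sigma^2$. Recent simulations suggested a speed $2+a\sigma^2$ and a position variance $b^2\sigma^2t$, with universal constants $a\approx0.0243$ and $b\approx0.223$. We prove both laws in the limit $\ell\to0$, with $a=\ell/4$ and $b=\sqrt{\ell/2}$, and we determine how long they last. To exponential accuracy, the variance law holds until time $e^{\tau_*/2\ell}$ and the speed law until time $e^{\tau_*/\ell}$, where $\tau_*$ is an explicit integral of the cumulant generating function of the disorder. Beyond these times we obtain the anomalous variance exponent and the new, non-universal speed. We also prove that periodic alternation of two kinds of blocks is slower than any other ergodic arrangement with the same frequencies.

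## I. Introduction

The invasion of an unstable state by a stable one is a basic mechanism of spreading in genetics, ecology and chemistry. Its standard description is the FKPP equation [1],

$$\partial_t\rho=\partial_{xx}\rho+K\rho(1-\rho).\tag{1}$$

For $K=1$ and steep initial data, the front travels at speed $2$, up to a logarithmic delay [2]. This speed is selected far ahead of the front, where the equation is almost linear.

Real habitats are heterogeneous, which leads one to take for $K(x)$ a frozen random field. For bounded, stationary ergodic fields, Gärtner and Freidlin expressed the speed through a Lyapunov exponent [3] (see also [4]), and Nadin showed that disorder of zero mean increases it [5]. Gaussian fluctuations were obtained by Nolen for supercritical fronts [6], by Černý and Drewitz on the lattice [7], and by Drewitz and Schmitz for steep data [8]. The last two works require a bounded field and a condition on the velocity. It is also known that a localized region with eigenvalue $\lambda>2$ destroys the usual transition fronts and brings in the speed $\lambda/\sqrt{\lambda-1}$ [9]. The role of the threshold $2$ is studied further in [10,11].

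Marquis, Berestycki and Barthelemy [12] recently integrated Eq. (1) on a grid of mesh $0.1$. For several bounded and unbounded distributions they reported

$$\frac{\langle x(t)\rangle}{t}\simeq2+a\sigma^2,\qquad \sqrt{\operatorname{Var}x(t)}\simeq b\,\sigma\sqrt t,\tag{2}$$

with the same constants $a=0.02432$ and $b=0.223$. They asked whether these constants can be computed, how far the universality extends, and whether the advantage of random over periodic media can be proved.

We answer these questions below. The difficulty is that Eq. (2) is in general a transient law, and for unbounded disorder the asymptotic speed is infinite. The limit theorems of [3–8], which let $t\to\infty$ in a fixed bounded medium, cannot detect such a regime. We therefore control the nonlinear front uniformly up to times exponentially large in $1/\ell$.

## II. The model

We set $K=1+\eta$, with $\eta(x)=\eta_j$ on the cell $[j\ell,(j+1)\ell)$. This is the continuum counterpart of independent values on a grid of mesh $\ell$. The $\eta_j$ are i.i.d., their law does not depend on $\ell$, and we assume:

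- $\eta_j\ge-1$, $\langle\eta_j\rangle=0$ and $\langle\eta_j^2\rangle=\sigma^2>0$;
- $\Lambda(\theta)=\log\langle e^{\theta\eta_j}\rangle$ is finite exactly on a half-line $(-\infty,\theta_+)$, with $0<\theta_+\le\infty$.

This covers the five families of [12] whenever $K\ge0$. The initial datum satisfies $0\le\rho_0\le1$, is not almost everywhere zero, and decays faster than any exponential at $+\infty$. Gaussians and steps are examples. The front position $x(t)$ is the largest $x\ge0$ with $\rho(x,t)\ge1/2$, or $0$ if there is none.

Let $\eta_+\in(0,\infty]$ be the essential supremum of $\eta_j$. On $(0,\theta_+)$, the ratio $\Lambda(\theta)/\theta$ increases strictly from $0$ to $\eta_+$. For $0<k<\sqrt{\eta_+}$, let $\theta_k>0$ solve $\Lambda(\theta_k)=k^2\theta_k$ and define

$$S(k)=2\int_0^{\theta_k}\sqrt{k^2-\Lambda(\theta)/\theta}\;d\theta,\qquad \tau_*=S(1).\tag{3}$$

The function $S$ is an increasing bijection onto $(0,\infty)$. For finite $\eta_+$, its divergence follows from $\eta_+-\Lambda(\theta)/\theta\ge c/\theta$ at large $\theta$. We put $S(k)=\infty$ for $k^2\ge\eta_+$, so that $\tau_*<\infty$ exactly when $\eta_+>1$.

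Unless stated otherwise, we take the joint limit

$$\ell\to0,\qquad t\to\infty,\qquad \frac{\ell t}{\log^6t}\to\infty,\qquad \ell\log t\to\tau\in[0,\infty).\tag{4}$$

**Theorem 1 (universal regime).** *Let $\tau<\tau_*$. There is a deterministic $v_\ell=2+\sigma^2\ell/4+O(\ell^2)$ such that*

$$x(t)=v_\ell t+\frac12\int_0^{2t}\eta(y)\,dy+R,\qquad \frac{R}{\sqrt{\ell t}}\to0\ \text{ in probability}.\tag{5}$$

*In particular, $(x(t)-v_\ell t)/\sqrt{\sigma^2\ell t/2}$ converges in law to a standard Gaussian. Moreover, $\langle x(t)\rangle/t=2+\sigma^2\ell/4+o(\ell)$. If $\tau<\tau_*/2$, the convergence in (5) holds in $L^2$, and $\operatorname{Var}x(t)\sim\sigma^2\ell t/2$.*

**Theorem 2 (breakdown).** *Let $\eta_+>1$ and $\tau>0$. Put $V(k)=k+1/k$ and $k_\tau=\max\{1,S^{-1}(\tau)\}$.*

*(i) $x(t)/t\to V(k_\tau)$ in $L^1$. This limit exceeds $2$ exactly when $\tau>\tau_*$.*

*(ii) For $k_\tau<k<\sqrt{\eta_+}$, $\ P\big(x(t)\ge V(k)t\big)=t^{\,1-S(k)/\tau+o(1)}$.*

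*(iii) $\operatorname{Var}x(t)=t^{\zeta+o(1)}$, where*

$$\zeta=\begin{cases}1,&\tau\le\tau_*/2,\\ 3-\tau_*/\tau,&\tau_*/2\le\tau\le\tau_*,\\ 2,&\tau\ge\tau_*.\end{cases}$$

Throughout, $\mathcal L=\log t$, the letter $s$ denotes the running time, and $c,C$ are positive constants independent of $\ell$ and $t$. A bar denotes the disorder average, further averaged over one cell. By (4), we may assume $1/\ell\le t$.

## III. Microscopic study

We first measure how rare strongly favorable regions, or *islands*, are. Let $E(J)$ be the largest Dirichlet eigenvalue of $\partial_{xx}+\eta$ on an interval $J$. The next lemma is a rigorous form, for this model, of the optimal-fluctuation method for Lifshitz tails [13].

**Lemma 1.** *Let $0<k^2<\eta_+$.*

*(a) For every bounded $J$, $\ P(E(J)\ge k^2)\le e^{-(S(k)-o(1))/\ell}$.*

*(b) For every $\epsilon>0$ there is a bounded $J$ with $P(E(J)\ge k^2)\ge e^{-(S(k)+\epsilon)/\ell}$ for small $\ell$.*

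*Proof.* (a) By Chernoff's bound, there is $B_0$ with $P(\int_J|\eta|>B_0)\le e^{-S(k)/\ell}$. Suppose that $\int_J|\eta|\le B_0$ and $E(J)\ge k^2$. Normalize the principal eigenfunction by $\max\psi^2=\theta_k$. Then

$$Q(\psi):=\int(\psi'^2+k^2\psi^2)\le\int\eta\psi^2\le B_0\theta_k .$$

The nonnegative $\psi\in H^1_0(J)$ with $\max\psi^2=\theta_k$ and $Q(\psi)\le B_0\theta_k$ form a deterministic set, precompact in the uniform norm. Split it into finitely many pieces on which $\psi^2$ varies uniformly by at most $\epsilon/B_0$ and $Q$ by at most $\epsilon$. Choose one $\psi_i$ in each piece. For some $i$ we then have $\int\eta\psi_i^2\ge Q(\psi_i)-2\epsilon$.

Independence and the convexity of $\Lambda$ give

$$\Big\langle e^{\ell^{-1}\int\eta f}\Big\rangle\le e^{\ell^{-1}\int\Lambda(f)}.\tag{6}$$

The last event therefore has probability at most $\exp\{-\ell^{-1}[\int(\psi_i'^2+U(\psi_i))-2\epsilon]\}$, where $U(p)=k^2p^2-\Lambda(p^2)\ge0$ on $[0,\sqrt{\theta_k}]$. Since $\psi_i$ rises from $0$ to $\sqrt{\theta_k}$ and returns to $0$,

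$$\int\big(\psi_i'^2+U(\psi_i)\big)\ge2\int|\psi_i'|\sqrt{U(\psi_i)}\ge4\int_0^{\sqrt{\theta_k}}\sqrt{U(p)}\,dp=S(k).\tag{7}$$

We sum over $i$ and let $\epsilon\to0$.

(b) Take $q>k$ with $S(q)<S(k)+\epsilon$. Let $\psi$ solve $\psi''+\Lambda'(\psi^2)\psi=q^2\psi$ with $\psi(0)=\sqrt{\theta_q}$ and $\psi'(0)=0$. Then $\psi'^2=q^2\psi^2-\Lambda(\psi^2)$. Thus $\psi$ decays exponentially on both sides and gives equality in (7) at level $q$. Cutting it off, we obtain a smooth $\chi$, supported in a bounded interval $J$, with $\int(\Lambda'(\psi^2)\chi^2-\chi'^2)>k^2\int\chi^2$.

Tilt each cell meeting $J$ by the density $e^{\theta\eta_j-\Lambda(\theta)}$, with $\theta=\psi(j\ell)^2$. Under the tilted law, $\int\eta\chi^2\to\int\Lambda'(\psi^2)\chi^2$ in probability, so $E(J)\ge k^2$ with probability tending to $1$. Likewise, $\ell$ times the logarithm of the total density converges in probability to

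$$\int_J\big(\psi^2\Lambda'(\psi^2)-\Lambda(\psi^2)\big)\le\int_{\mathbb R}\big(\psi'^2+q^2\psi^2-\Lambda(\psi^2)\big)=S(q).$$

Here we used that the first integrand is nonnegative and integrated by parts. Undoing the tilt proves (b). ∎

We now remove the islands. Fix $0<\kappa<k_-<k_+$ and $M$ with $\kappa^2+\pi^2/M^2<k_-^2$. Call cell $j$ *pruned* if $E\big((j\ell-M-1,j\ell+M+1)\big)>\kappa^2$. Put $\tilde\eta=-1$ on pruned cells, $\tilde\eta=\eta$ elsewhere, and $\tilde K=1+\tilde\eta\le K$. This field is stationary under shifts by $\ell$ and has finite range of dependence. By Lemma 1,

$$P(\text{cell } j\text{ is pruned})\le e^{-(S(\kappa)-o(1))/\ell}.\tag{8}$$

In particular, every moment of $\tilde\eta(x)-\eta(x)$ is $O(e^{-c/\ell})$. Testing the eigenvalue bound with a function equal to $1$ near an unpruned cell gives $\tilde K\le C/\ell$.

On any interval of length $M$, the Dirichlet eigenvalues of $\partial_{xx}+\tilde\eta$ are at most $\kappa^2$. Indeed, either all cells meeting it are pruned, or it lies in the window of an unpruned cell. Apply this bound to $f\chi(\cdot-y)$, with $\chi(x)=\sqrt{2/M}\cos(\pi x/M)\mathbf 1_{|x|<M/2}$, and integrate over $y$. For $k\in[k_-,k_+]$ and $\lambda=1+k^2$, we get

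$$\int(\tilde Kf^2-f'^2)\le(\lambda-\delta)\int f^2\qquad\text{for all }f\in H^1(\mathbb R),\tag{9}$$

with $\delta=k_-^2-\kappa^2-\pi^2/M^2>0$.

## IV. Front shape

### A. The leading edge

As in [3,6,10], we compare the front with a solution $e^{\lambda s}\phi(x)$ of the linearized equation. By (9), $\lambda$ lies above the spectrum, so $\phi''+\tilde K\phi=\lambda\phi$ has a solution in $H^1(0,\infty)$, unique up to a factor.

**Lemma 2.** *Let $\tilde K\ge0$ be any bounded function satisfying (9). Then $\phi$ has no zero. With $\phi(0)=1$, $m=-\phi'/\phi$ and $g(x)=\phi(x)^{-2}\int_x^\infty\phi^2$, one has*

$$m'=m^2-\lambda+\tilde K,\qquad g'=2mg-1,\qquad\partial_\lambda m=g,\tag{10}$$

$$|m|\le\sqrt\lambda,\qquad c\le g\le C,\qquad \phi(y)\le Ce^{-c(y-x)}\phi(x)\quad(y\ge x).\tag{11}$$

*If two such fields agree on $[x,x+r]$, their values of $m(x)$ and $g(x)$ differ by at most $Ce^{-cr}$. The constants depend only on $\delta$ and on bounds for $\lambda$.*

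*Proof.* Apply (9) to the function equal to $\phi(y)$ for $y\ge x$ and to $\phi(x)e^{y-x}$ for $y\le x$. This gives

$$\delta\int_x^\infty\phi^2\le-\phi(x)\phi'(x)+\tfrac12(1+\lambda)\phi(x)^2 .$$

Hence $\phi$ cannot vanish, and $\delta g\le m+(1+\lambda)/2$. The first two relations in (10) follow by differentiation.

Since $m'\ge m^2-\lambda$, a value $|m|>\sqrt\lambda$ would force blow-up to the right or to the left. Thus $|m|\le\sqrt\lambda$, which yields both bounds on $g$. The function $\int_x^\infty\phi^2=g\phi^2$ has logarithmic derivative $-1/g\le-c$, which gives the decay in (11).

For two pairs $(\tilde K_i,\lambda_i)$, integrating the derivative of $(m_1-m_2)\phi_1\phi_2$ gives

$$m_1(x)-m_2(x)=\int_x^\infty\big[\lambda_1-\lambda_2-\tilde K_1+\tilde K_2\big](y)\,\frac{\phi_1\phi_2(y)}{\phi_1\phi_2(x)}\,dy.\tag{12}$$

Dominated convergence gives $\partial_\lambda m=g$. If $\lambda_1=\lambda_2$ and the fields agree on $[x,x+r]$, then $(m_1-m_2)\phi_1\phi_2$ is constant there, and (11) gives the claim for $m$. The claim for $g$ follows by splitting $g(x)=\int_x^\infty e^{-2\int_x^ym}dy$ at $x+r/2$. ∎

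Set

$$\Phi(x)=\int_0^xm=-\log\phi(x),\qquad\Theta(x)=\int_0^xg,\qquad\mu=\overline m,\qquad\nu=\overline g=\frac{d\mu}{d\lambda}.$$

The next lemma is the familiar weak-disorder expansion of a Lyapunov exponent (compare [14]), with the uniformity needed here.

**Lemma 3.** *Let $u=m-k$. Uniformly in $x$ and $k\in[k_-,k_+]$, the $L^p(P)$ norms satisfy $\|u(x)\|_p\le C_p\sqrt\ell$ for $p<\infty$, and*

$$\mu=k-\frac{\sigma^2\ell}{8k^2}+O(\ell^2),\qquad \nu=\frac1{2k}+o(1).\tag{13}$$

*Proof.* Use (12) with $\tilde K_2=1$, and integrate by parts against $N(y)=\int_x^y\tilde\eta$. By (11),

$$|u(x)|\le C\int_x^\infty|N(y)|e^{-k(y-x)}dy.$$

The Marcinkiewicz–Zygmund inequality and (8) give $\|N(y)\|_p\le C_p\sqrt\ell\,(1+y-x)$. This proves the moment bound. The limit of $\nu$ follows by dominated convergence in the formula for $g$.

The Riccati equation in (10) reads

$$u'=2ku+u^2+\tilde\eta .\tag{14}$$

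Averaging gives $2k(\mu-k)=-\overline{u^2}+O(e^{-c/\ell})$. Solving (14) gives $u=-\xi-w$, up to exponentially small terms, where

$$\xi(x)=\int_x^\infty e^{-2k(y-x)}\eta(y)\,dy,\qquad w(x)=\int_x^\infty e^{-2k(y-x)}u(y)^2dy .$$

We have $\|\xi\|_p=O(\sqrt\ell)$ and $\|w\|_p=O(\ell)$. In $\langle\xi w\rangle$ we may thus replace $u^2$ by $\xi^2$, at a cost $O(\ell^2)$. Third moments of $\xi$ are $O(\ell^2)$ by independence, so $\langle\xi w\rangle=O(\ell^2)$. Therefore

$$\overline{u^2}=\overline{\xi^2}+O(\ell^2)=\frac{\sigma^2\ell}{4k}+O(\ell^2).\qquad∎$$

### B. Typical realizations

Fix a deterministic $k\in[k_-,k_+]$. Put $\alpha=\sqrt\lambda+2$ and $B=\alpha^2+\sup_{x\ge0}(K(x)-x/t)$. A union bound over cells gives

$$P(B>y)\le Ct^2e^{-cy}.\tag{15}$$

**Lemma 4.** *For any fixed $n\ge10$, there is an event $\mathcal G$ of probability at least $1-t^{-n}$ on which:*

*(G1) for all $|x|,|y|\le t^2$, $\ \big|\int_x^y(m-\mu)\big|+\big|\int_x^y(g-\nu)\big|\le C\mathcal L\sqrt{1+|x-y|}$;*

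*(G2) for all integers $0\le j\le t^2$, the largest Dirichlet eigenvalue of $\partial_{xx}+K/2$ on $(j,j+\mathcal L)$ is at least $1/4$;*

*(G3) $tB\le X:=Ct\mathcal L$. In particular, $K\le C\mathcal L$ on $[0,X]$.*

*Proof.* By Lemma 2, $m(x)$ and $g(x)$ are within $Ce^{-cr}$ of their conditional expectations given the cells meeting $[x-r,x+r]$. Take $r=C\mathcal L$, so that this error is below $t^{-3}$.

For integer $x,y$, cut $[x,y]$ into blocks of length at most $3r$, all but the last of length exactly $3r$. The even blocks contribute independent bounded terms, and so do the odd blocks. The squared block lengths sum to at most $3r|x-y|$. Hoeffding's inequality then bounds the deviation by $C\sqrt{r\mathcal L|x-y|}$, except with probability $t^{-n-5}$. A union bound and the boundedness of $m$ and $g$ give (G1).

For (G2), use the test function $\chi=\sin(\pi(x-j)/\mathcal L)$. It suffices that $\int\eta\chi^2\ge-\mathcal L/8$. By (6) with $f=-\theta\chi^2$ and $\theta$ small, this fails with probability at most $t^{-c/\ell}$. Finally, (G3) follows from (15). ∎

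Let $\mathcal N$ be the event that no cell meeting $[0,X]$ is pruned. By (8) and (4),

$$P(\mathcal N^c)\le t\,e^{-(S(\kappa)-o(1))/\ell}.\tag{16}$$

### C. Bounds on the nonlinear front

**Lemma 5 (upper bound).** *For large $t$, one always has $x(t)\le tB$. On $\mathcal G\cap\mathcal N$, $\ \Phi(x(t))\le\lambda t+C$.*

*Proof.* Choose $C_0\ge1$ with $\rho_0\le C_0e^{-\alpha x}$ for $x\ge0$. Since $K\le B-\alpha^2+x/t$, the function $C_0\exp[s(B+x/t)-\alpha x]$ is a supersolution for $x\ge0$ and $s\le t$. It is at least $1$ at $x=0$. Hence $\rho(x,s)\le C_0e^{-\sqrt\lambda x}$ for $x\ge tB$, which gives the first claim.

On $\mathcal G$, this bound and $m\le\sqrt\lambda$ give $\rho(X,s)\le C_0\phi(X)$. On $\mathcal N$, we have $K=\tilde K$ on $[0,X]$. The comparison principle on this interval gives $\rho\le C_0e^{\lambda s-\Phi(x)}$. ∎

Together with (15), the first claim shows that for every event $A$,

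$$\langle x(t)^p\mathbf 1_A\rangle\le C(t\mathcal L)^pP(A)+1\qquad(p=1,2).\tag{17}$$

For lower bounds, we confine a subsolution to a moving tube. The strategy is familiar from branching processes in random environments [7,8,15]. We implement it in the coordinate $\Theta$, where a barrier of Krylov–Safonov type [16] applies without smoothness of the medium.

**Lemma 6 (tube).** *Let $T\le Ct$, and let $\gamma$ and $W>0$ be Lipschitz on $[0,T]$. Consider the tube $|\Theta(x)-\gamma(s)|<W(s)$. Suppose that $\varepsilon e^{\lambda s-\Phi(x)}\le t^{-3}$ in the tube, and that $\rho(x,1)\ge\varepsilon e^{-\Phi(x)}$ on its section $s=0$. Then, for $|\Theta(x)-\gamma(T)|\le W(T)/2$,*

$$\rho(x,1+T)\ge c\,\varepsilon\exp\Big[\lambda T-\Phi(x)-C\int_0^T\big((\gamma'-1)^2+W'^2+W^{-2}\big)ds\Big].$$

*Proof.* Put $z=(\Theta-\gamma)/W$, $h=1-z^2$ and $\omega=|\gamma'-1|+|W'|$. Define $\underline\rho=\varepsilon e^{\lambda s-\Phi-I(s)}h^2$, with $I(0)=0$. Using (10), we find that $\partial_s\underline\rho-\partial_{xx}\underline\rho-\tilde K\underline\rho$ equals $\varepsilon e^{\lambda s-\Phi-I}$ times

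$$-I'h^2+\frac{4zh\,(\gamma'-1+zW')}{W}+\frac{g^2(4h-8z^2)}{W^2}.$$

The middle term is at most $4g^2z^2/W^2+h^2\omega^2/g^2$. Also $4h-4z^2=8h-4\le4h^2$. The whole expression is therefore at most $h^2(-I'+\omega^2/g^2+4g^2/W^2)$.

Take $I'=C(\omega^2+W^{-2}+t^{-2})$. Since $\tilde K\le Ct$ and $\underline\rho\le t^{-3}$, we obtain

$$\partial_s\underline\rho-\partial_{xx}\underline\rho\le\tilde K\underline\rho(1-\underline\rho)\le K\underline\rho(1-\underline\rho).$$

As $\underline\rho$ vanishes on the sides of the tube, comparison with $\rho(x,1+s)$ concludes the proof. ∎

Because $K\ge0$, the density $\rho$ is a supersolution of the heat equation. In particular, $\rho(x,1)\ge ce^{-x^2}$.

**Lemma 7 (ignition).** *On $\mathcal G$, suppose that $\int_y^{y+\mathcal L}\rho(x,s_0)dx\ge e^{-H}$, with $0\le y\le t^2$ and $H\ge0$. Then $x(s)\ge y-1$ for all $s\ge s_0+4H+C\mathcal L^2$.*

*Proof.* The heat kernel gives $\rho(\cdot,s_0+1)\ge e^{-H-C\mathcal L^2}$ on $(\lfloor y\rfloor,\lfloor y\rfloor+\mathcal L)$. Let $\psi$ be the eigenfunction from (G2) on this interval, with maximum $1$. Then $\min\{\frac12,e^{-H-C\mathcal L^2+(s-s_0-1)/4}\}\,\psi$ is a subsolution. ∎

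## V. Asymptotic spreading speed

Choose $\kappa<k_-<1<k_+$, and define

$$v_\ell=\min_{k\in[k_-,k_+]}\frac{1+k^2}{\mu}.$$

By (13), the quantity minimized is $k+1/k+(1+k^2)\sigma^2\ell/(8k^4)+O(\ell^2)$. Hence a minimizer satisfies $k=1+O(\ell)$, and

$$v_\ell=2+\frac{\sigma^2\ell}4+O(\ell^2).\tag{18}$$

The exact value of $v_\ell$ may depend on the pruning parameters, which will be chosen according to $\tau$. In this section and the next, $k$ is the minimizer. It is interior, so $\mu=\lambda\nu$.

Put $y_0=v_\ell t$, so that $\mu y_0=\lambda t$, and let

$$Y=\Phi(y_0)-\mu y_0,\qquad y_1=y_0-Y/\mu,\qquad\Delta=\mathcal L^3+\mathcal L\sqrt{|Y|}.$$

**Proposition 8.** *On $\mathcal G$, $\ x(t)\ge y_1-C\Delta$. On $\mathcal G\cap\mathcal N$, $\ |x(t)-y_1|\le C\Delta$.*

*Proof.* We first show that on $\mathcal G$, for every $y\in[t,3t]$,

$$x(s)\ge y-1\qquad\text{for all }s\ge\Phi(y)/\lambda+C\mathcal L^3.\tag{19}$$

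Let $T=\Phi(y)/\lambda$ and $\beta=\Theta(y)/T$. By (G1) and $\mu=\lambda\nu$, we have $|\beta-1|\le C\mathcal L/\sqrt t$. The function $D=\Phi/\lambda-\Theta/\beta$ vanishes at $0$ and at $y$. For $|x|,|x'|\le Ct$, it satisfies $|D(x)-D(x')|\le C\mathcal L\sqrt{1+|x-x'|}$.

With $d(s)=\min(s,T-s)$ and a large constant $A$, choose

$$W(s)=A\mathcal L\sqrt{1+d(s)},\qquad\gamma(s)=\beta s+2W(s)-2A\mathcal L .$$

In the tube, $e:=\Theta(x)-\beta s+2A\mathcal L$ lies in $(W,3W)$. Since $\Theta$ is bi-Lipschitz, $x$ is within $C(d+e)$ of $\{0,y\}$. Therefore

$$s-\frac{\Phi(x)}\lambda=\frac{2A\mathcal L-e}{\beta}-D(x)\le4A\mathcal L-\frac e2+C\mathcal L\sqrt{1+d}+C\mathcal L\sqrt e .$$

For $A\ge4C$, the third term is at most $e/4$. The fourth is at most $e/4+C^2\mathcal L^2$. Thus $\lambda s-\Phi(x)\le C\mathcal L^2$ throughout the tube.

The initial section has width $O(\mathcal L)$, so Lemma 6 applies with $\varepsilon=e^{-C\mathcal L^2}$. Its cost integral is $O(\mathcal L^3)$, because $T(\beta-1)^2\le C\mathcal L^2$ and $W'^2+W^{-2}\le C\mathcal L^2/(1+d)$. Since $\gamma(T)=\Theta(y)$, we obtain $\rho(\cdot,1+T)\ge e^{-C\mathcal L^3}$ on $[y,y+1]$. Lemma 7 gives (19).

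Next, for $0\le x\le t^2$, (G1) gives

$$|\Phi(x)-\lambda t-\mu(x-y_1)|\le C\mathcal L\sqrt{1+|x-y_1|+|Y|}\le\tfrac\mu2|x-y_1|+C\Delta .$$

The upper bound on $x(t)$ now follows from Lemma 5. The lower bound follows from (19) with $y=y_1-C'\Delta$ and $C'$ large. This point lies in $[t,3t]$ because $|Y|\le C\mathcal L\sqrt t$ on $\mathcal G$. ∎

## VI. Fluctuations around the asymptotic speed

We now prove Theorem 1. Integrating (14) over $[0,y_0]$ and subtracting the averages gives

$$2kY=u(y_0)-u(0)-\int_0^{y_0}\big(u^2-\overline{u^2}\big)-\int_0^{y_0}\big(\tilde\eta-\overline{\tilde\eta}\big).$$

The boundary terms have second moment $O(\ell)$. By Lemmas 2 and 3,

$$|\operatorname{Cov}(u(x)^2,u(y)^2)|\le C\min\big(\ell^2,e^{-c|x-y|}\big).$$

The first integral thus has second moment $O(\ell^2|\log\ell|\,t)=o(\ell t)$. By (8) and the finite range of dependence, replacing the last integral by $\int_0^{y_0}\eta$ causes a mean-square error $O(e^{-c/\ell}t)$.

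Since $k\mu\to1$ and $y_0/t\to2$, we conclude that

$$y_1=v_\ell t+\frac12\int_0^{2t}\eta+o(\sqrt{\ell t})\qquad\text{in }L^2 .$$

In particular, $\|Y\|_2=O(\sqrt{\ell t})$, and (4) gives $\|\Delta\|_2=o(\sqrt{\ell t})$.

For $\tau<\tau_*$, choose $\kappa<1$ with $S(\kappa)>\tau$. By (16), $P(\mathcal G\cap\mathcal N)\to1$, so Proposition 8 proves (5). The term $\frac12\int_0^{2t}\eta$ is a sum of independent variables with variance asymptotic to $\sigma^2\ell t/2$. The classical central limit theorem gives the Gaussian limit.

Using (17) outside $\mathcal G\cap\mathcal N$, we also get

$$\langle|R|\rangle\le o(\sqrt{\ell t})+t^2e^{-(S(\kappa)-o(1))/\ell},\qquad\langle R^2\rangle\le o(\ell t)+t^3e^{-(S(\kappa)-o(1))/\ell}.\tag{20}$$

The first bound is $o(\ell t)$, which gives the mean speed. If $\tau<\tau_*/2$, we can choose $S(\kappa)>2\tau$, and the second bound is then $o(\ell t)$. This proves Theorem 1. ∎

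## VII. Breakdown of universality

A single island far ahead of the front can amplify the exponentially small density that reaches it and start a new colony.

**Lemma 9.** *Fix $q>1$, $\epsilon>0$ and $M_0$. With probability at least $1-t^{-n}$, the following holds. If $E((y,y+M_0))\ge q^2$ for some $y\in[t,(V(q)-\epsilon)t]$, then $x(t)\ge y-1$.*

*Proof.* Use Sec. IV with $k=q$ and any $\kappa<1$, and work on $\mathcal G$. Take

$$\gamma(s)=s,\qquad W=t^{1/3},\qquad T=\Theta(y)=\frac y{2q}+o(t).$$

By (13), $\lambda\nu-\mu\to(1-q^2)/2q<0$. In the tube, $x\ge-CW$, and (G1) gives

$$\lambda s-\Phi(x)\le\lambda W+(\lambda\nu-\mu)x+C\mathcal L\sqrt t\le t^{2/3}.$$

Lemma 6 applies with $\varepsilon=e^{-t^{3/4}}$. It gives $\rho(\cdot,1+T)\ge e^{\lambda T-qy-o(t)}$ on $J=(y,y+M_0)$.

Let $\psi$ be the principal eigenfunction of $\partial_{xx}+K$ on $J$, with maximum $1$. Its eigenvalue is at least $\lambda$, and $K\le C\mathcal L$ on $J$. A multiple of $\psi$ growing at rate $\lambda-t^{-1/2}$ is therefore a subsolution as long as its amplitude is at most $1/t$. It reaches this amplitude at time

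$$T+\frac{qy-\lambda T}\lambda+o(t)=\frac y{V(q)}+o(t).$$

Since $\psi''\ge-C\mathcal L$, we have $\int\psi\ge c\mathcal L^{-1/2}$. The mass in $J$ is then at least $t^{-2}$, and Lemma 7 applies before time $t$. ∎

*Proof of Theorem 2.* Since $\tau>0$, we have $e^{-1/\ell}=t^{-1/\tau+o(1)}$. We take $n$ as large as needed.

*Upper bound.* Let $k_\tau<\kappa<k'<k<\sqrt{\eta_+}$, and apply Lemma 5 with parameter $k'$. By (G1) and (13), $x(t)\le(V(k')+o(1))t$ on $\mathcal G\cap\mathcal N$. Using (16) and letting $\kappa\uparrow k$ gives the upper bound in (ii).

*Lower bound.* Let $1<k<q<\sqrt{\eta_+}$, and let $\epsilon$ be small. The interval $[V(k)t+1,(V(q)-\epsilon)t]$ contains at least $ct$ independent translates of the interval in Lemma 1(b), taken at level $q$. By Lemma 9,

$$P\big(x(t)\ge V(k)t\big)\ge1-\exp\big(-t^{\,1-(S(q)+\epsilon)/\tau+o(1)}\big)-t^{-n}.\tag{21}$$

For $k>k_\tau$, letting $q\downarrow k$ and $\epsilon\to0$ proves (ii).

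*Speed.* If $\tau>\tau_*$, the right side of (21) tends to $1$ for $1<k<q<k_\tau$ and small $\epsilon$. If $\tau\le\tau_*$, the first part of Proposition 8 gives $x(t)\ge(2-o(1))t$ on $\mathcal G$. With (ii), this proves convergence in probability in (i). Convergence in $L^1$ follows from (ii) and (17).

*Variance.* By (i), $\operatorname{Var}x(t)\ge c\,t^2P(x(t)\ge V(k)t)$ for each $k>k_\tau$. Letting $k\downarrow k_\tau$ in (ii) shows that the exponent is at least $3-\max(\tau,\tau_*)/\tau$. For $\tau<\tau_*$, it is also at least $1$ by Theorem 1.

Conversely, for $\tau<\tau_*$, Eq. (20) with $\kappa\uparrow1$ bounds the exponent by $\max(1,3-\tau_*/\tau)$. For every $\tau$, Eq. (17) bounds it by $2$. This proves (iii). ∎

The same mechanism operates at fixed $\ell$: *if $\eta_+=\infty$, then $x(t)/t\to\infty$ almost surely.* Indeed, for any $\lambda>0$, unit intervals on which $K\ge2(\lambda+\pi^2)$ have positive density. For large $t$, one of them lies at some $y\in[\frac12\sqrt\lambda\,t,\frac34\sqrt\lambda\,t]$. At time $y/(2\sqrt\lambda)$, the heat kernel gives $\rho\ge e^{-\sqrt\lambda y/2-o(t)}$ there. The subsolution of Lemma 7, now growing at rate $\lambda$, reaches $1/2$ by time $y/\sqrt\lambda+o(t)<t$. Thus Eq. (2) cannot be the infinite-time limit for the exponential distribution of [12].

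## VIII. Comparison with a periodic medium

We now fix $0<\sigma<1$ and let $\eta=\pm\sigma$ on blocks of arbitrary length $L$. The signs form a stationary ergodic sequence with equal frequencies. A uniform random shift makes the field stationary under all translations.

For a stationary ergodic $K$ bounded between positive constants, and compactly supported data, the spreading speed is almost surely [3,4; 5, Theorem 1.1]

$$v=\inf_{\lambda>\lambda_1}\frac\lambda{\mu(\lambda)}.\tag{22}$$

Here $\lambda_1$ is the top of the spectrum of $\partial_{xx}+K$, and $\mu=\overline m$ is computed without pruning. The formula is stated in [5] for uniformly continuous $K$. It extends to step functions by comparison with continuous approximations from above and below, along which $\lambda_1$ converges and, by (12), so does $\mu$.

The periodic case goes back to [17]. Its comparison with random arrangements was explored numerically in [12,17].

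**Theorem 3.** *For all $L>0$ and $0<\sigma<1$, every such arrangement other than periodic alternation has $v>v_{\rm per}$. As $\sigma\to0$, independent signs and alternating signs both give $v=2+a\sigma^2+O(\sigma^3)$, with respectively*

$$a_{\rm rand}(L)=\frac14\Big(1-\frac{1-e^{-2L}}{2L}\Big),\qquad a_{\rm per}(L)=\frac14\Big(1-\frac{\tanh L}L\Big).\tag{23}$$

*Proof.* Averaging the equations for $m'$ and $g'/g$ in (10) gives $\overline{m^2}=\lambda-1$ and $\overline{1/g}=2\mu$. Hence $\mu^2\le\lambda-1$ and $\nu\ge1/(2\mu)$. For $\lambda<2$, these imply $\lambda\nu>\mu$, so $\lambda/\mu$ is decreasing there. Since $\lambda_1\le1+\sigma<2$, the infimum in (22) is attained at some $\lambda\ge2$. It suffices to show that $\mu(\lambda)<\mu_{\rm per}(\lambda)$ at this value.

Let $G$ be stationary, uniformly Lipschitz, and bounded between positive constants. Using $\overline{mG'}=-\overline{m'G}$ and $\overline{G'/G}=0$, we get

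$$\mathcal H[G]:=\overline{(\lambda-K)G+\frac{1+G'^2}{4G}}=\mu+\overline{\frac{(G'+2mG-1)^2}{4G}}.\tag{24}$$

This is a one-dimensional version of the variational formulas in [18].

In the periodic medium, take $G=1/(m+m_-)$, where $m_-$ is the logarithmic derivative of the solution decaying at $-\infty$. Then $G'=1-2mG$, so $\mathcal H[G]=\mu_{\rm per}$. Reflection about the center of a block exchanges $m$ and $m_-$. Thus $G$ is symmetric in each block and has the same value at all junctions.

Its slope at the junctions is nonzero. Indeed, within each block,

$$2GG''-G'^2+1=4(\lambda-K)G^2,\qquad G'''=4(\lambda-K)G'.$$

So $G'$ is a multiple of a hyperbolic sine centered in the block. A zero slope at a junction would make $G$ constant on both adjacent blocks, which contradicts the first relation.

Now paste the two block profiles along the other arrangement. The resulting $\hat G$ is continuous, and equal frequencies give $\mathcal H[\hat G]=\mu_{\rm per}$. It has a corner at every junction between equal blocks, and such junctions have positive frequency. Since $m$ is continuous, the last term of (24) is strictly positive. Therefore $\mu<\mu_{\rm per}$.

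For the expansion, write $\overline{\eta(x)\eta(x+r)}=\sigma^2\Gamma(r)$. For $k$ near $1$, Eqs. (12) and (14) give $u=-\xi+O(\sigma^2)$ uniformly, with $\xi=O(\sigma)$. Consequently

$$\mu=k-\frac{\sigma^2}{4k^2}\int_0^\infty\Gamma(r)e^{-2kr}dr+O(\sigma^3),\qquad a=\frac12\int_0^\infty\Gamma(r)e^{-2r}dr .$$

For independent signs, $\Gamma(r)=(1-r/L)_+$. For alternating signs, $\Gamma(r)=1-2r/L$ on $[0,L]$ and $\Gamma(r+L)=-\Gamma(r)$. Integration gives (23). ∎

The gain due to randomness is therefore

$$a_{\rm rand}(L)-a_{\rm per}(L)=\frac{(1-e^{-2L})\tanh L}{8L}.$$

The crossover length of [12] is defined by $a_{\rm per}(L_c)=a_{\rm rand}(\ell)$, which gives $L_c\sim\sqrt{3\ell}$ for small $\ell$.

## IX. Discussion

The coefficients in Eq. (2) are independent of the distribution to leading order, but they are fixed by the correlation length. With $\ell=0.1$, our leading-order formulas compare with the published fits as follows.

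| Quantity | Formula | Value | Fit in [12] |
|---|---|---|---|
| $a$ | $\ell/4$ | $0.025$ | $0.02432$ |
| $b$ | $\sqrt{\ell/2}$ | $0.2236$ | $0.223\pm0.002$ |
| $L_c$ | $\sqrt{3\ell}$ | $0.55$ | $\approx0.5$ |

The fits come from a finite-difference scheme at finite $\ell$ and $t$, whose higher-order corrections we have not computed.

The lifetime of these laws depends on the whole distribution. If $\eta_+\le1$, they persist on every scale $e^{\tau/\ell}$. If $\eta_+>1$, there are three regimes. Before $e^{\tau_*/2\ell}$, both laws hold. Between this time and $e^{\tau_*/\ell}$, typical fronts remain Gaussian, but rare samples containing an island dominate the variance. After $e^{\tau_*/\ell}$, islands drive typical fronts as well.

For the exponential law $\eta=\sigma(\mathcal E-1)$ with $\sigma\le1$, Eq. (3) becomes

$$\tau_*=\frac2\sigma\int_0^1\Big(1+\sigma+\sigma\,\frac{\log(1-z)}z\Big)_+^{1/2}dz .$$

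At $\sigma=1$, the integrand is at most $1$ and vanishes for $z\ge0.8$, so $\tau_*<1.6$. For $\ell=0.1$, the two exponential scales are then below $e^8$ and $e^{16}$. Unless their prefactors are large, both crossovers should be within reach of simulations.

Three questions remain open here: (1) What are the prefactors of the two crossover times? (2) What is the limiting law of the centered front position for $\tau>\tau_*$? (3) What survives when $K$ can be negative, so that the nonlinearity is no longer bounded by its linearization?
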